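\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\bG}{\mathbf G}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\val}[1]{\langle #1\rangle}

\title{Coherence for systems of lax functors and their transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

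\begin{document}

\begin{abstract}
We classify the formal morphisms in an arbitrary system of lax functors and monoidal transformations between their composites. The classification covers monoidal, braided and symmetric categories, bicategories, and bicategories with shadow. When the transformations satisfy no extra equations, or form a monad, a comonad or an adjunction, it gives normal forms and a simple test for commutativity. For general equations the test fails, and commutativity can be undecidable even when equality of the transformations is decidable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A coherence theorem replaces a diagram chase by the inspection of a few invariants. For monoidal categories there is nothing to inspect \cite{ML}. For a lax monoidal functor $F$ there is, since the two evident maps $F(I)\to F(I)\otimes F(I)$ can differ \cite{Le}. Malkiewich and Ponto \cite{MP} treat a single lax functor of monoidal categories, symmetric monoidal categories, bicategories, or shadowed bicategories. They attach a permutation and a map of finite sets to each formal morphism, and prove that a diagram commutes whenever these invariants lead one to expect it.

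Lax functors seldom come one at a time. They are composed, and their composites are compared by monoidal transformations, which may satisfy equations. We record such data in a {\bf signature}, a 2-category $\cJ$ whose underlying category is free on a graph. A {\bf system} is a 2-functor from $\cJ$ to monoidal categories, lax monoidal functors and monoidal transformations. There are also braided, symmetric, bicategorical and shadowed systems, making five {\bf settings} in all. {\bf Words} are built from variables by the operations and the functors, and {\bf formal morphisms} between words are built from all of the structure maps.

A formal morphism has two evident invariants. Its {\bf erasure} is the permutation, braid or rotation that remains when the functors are deleted. Its {\bf strand} at an occurrence of a variable is the 2-cell of $\cJ$ from the composite of the functors around that occurrence in the source to the corresponding composite in the target. A word is {\bf constant-free} if each of its functor symbols encloses a variable.

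\begin{thm}\label{main:coherence}
Let $\cJ$ be a signature from Table~\ref{table}, or more generally a tame signature (Definition~\ref{def:tame}). The following hold in all five settings.
\begin{enumerate}
\item Two parallel formal morphisms with constant-free source agree in every system if and only if they have the same erasure and the same strands.
\item Any two parallel formal morphisms agree in every system if and only if they have the same normal triangle (Theorem~\ref{thm:normal}).
\end{enumerate}
For the finitely generated signatures in Table~\ref{table}, the condition in {\rm (2)} is decidable.
\end{thm}

\begin{table}[h]
\begin{tabular}{p{5.8cm}p{5.1cm}l}
{\bf Signature}&{\bf Earlier results}&{\bf Tameness}\\\hline
one lax functor&all but braided \cite{Ep,Le,MP}&Prop.~\ref{prop:free}\\
any graph of lax functors&endofunctors, monoidal and symmetric \cite{DP1}&Prop.~\ref{prop:free}\\
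any functors and any transformations between composites, with no equations&&Prop.~\ref{prop:free}\\\hline
monad, comonad&monoidal and symmetric \cite{DP2}&Ex.~\ref{ex:monad}\\
adjunction&&Ex.~\ref{ex:adj}\\\hline
\end{tabular}
\vspace{1em}
\caption{Signatures for Theorem~\ref{main:coherence}}\label{table}
\end{table}

Behind this is a classification that needs no hypothesis on $\cJ$. A word $V$ can be drawn as a tree, labeled by a functor from the tree to $\cJ$. A {\bf triangle} from $V$ to $W$ consists of a map of trees $\pi$, a lax transformation $V\Rightarrow W\pi$, and a {\bf support} which does not involve $\cJ$. Triangles are equivalent if they are connected by modifications and by sliding $\pi$ along the target tree. In the symmetric setting the support is unique, and in the monoidal setting it is unique if it exists.

\begin{thm}\label{main:classification}
For every signature, the formal morphisms from $V$ to $W$ correspond bijectively to the equivalence classes of triangles from $V$ to $W$.
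\end{thm}

One might hope to remove the tameness hypothesis from Theorem~\ref{main:coherence}, perhaps at the cost of finer invariants. No computable invariants will do.

\begin{thm}\label{main:failure}
In each of the five settings, Theorem~\ref{main:coherence}(1) fails for a signature with finitely many cells. There is also a finitely presented signature in which equality of 2-cells is decidable, but equality of formal morphisms between two fixed constant-free words is not.
\end{thm}

Besides \cite{MP}, the closest earlier results are those of Do\v sen and Petri\'c listed in the table. Gurski and Johnson \cite{GJ} treat a pseudomorphism of algebras over a general 2-monad, and \cite{DRS} treats a Frobenius linearly distributive functor without units. Our free system is an operadic form of Gray's lax tensor product \cite{Gr}. When the trees are chains of length two, our relation on lax transformations is the coend of Pastro and Street \cite{PS}, now familiar from optics. Tameness is modeled on generic factorizations \cite{We}, and we verify it using the oriented exchanges of Delpeuch and Vicary \cite{DV}. A different free 2-categorical construction was shown to be undecidable in \cite{DPP}.

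Normal and strong functors are covered in Corollary~\ref{cor:normal}, and oplax systems follow by duality. We do not treat systems that mix lax with oplax functors, nor those in which only some of the functors are required to be strong.

\subsection*{Outline}
Section~\ref{sec:systems} defines systems and describes the formal morphisms that use no transformations. Section~\ref{sec:triangles} builds the category of triangles. Section~\ref{sec:tame} gives normal forms for tame signatures. The three theorems are proved in Section~\ref{sec:coherence}.

\section{Systems of lax functors}\label{sec:systems}

We begin with a language that handles the settings together. The 0-cells of bicategories are postponed to Section~\ref{sec:bicat}.

\begin{defn}
A {\bf doctrine} consists of sorts, operation symbols, natural transformations between operations with the same inputs, and equations between composites of these transformations. Here an {\bf operation} with inputs $S$ is a term that uses each element of the finite sorted set $S$ exactly once. We write $\cO(S)$ for the category of these operations and the formal transformations between them. An {\bf algebra} has a category for each sort, with functors and natural transformations satisfying the equations.

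A {\bf lax functor} $F$ of algebras has a functor for each sort and natural maps
\[m_\omega\colon \omega(FA_s)_{s\in S}\to F\omega(A_s)_{s\in S}.\]
These are natural in $\omega\in\cO(S)$, compatible with substitution of operations, and satisfy $m_{\id}=1$. A {\bf monoidal transformation} is a natural transformation that commutes with the $m_\omega$. This defines a 2-category $\Alg$.
\end{defn}

\begin{example}\label{ex:standard}
The four {\bf standard doctrines} describe monoidal, braided, symmetric, and shadowed monoidal categories. The last has an ordinary sort and a shadow sort, and an operation with an input of shadow sort is an identity. The lax functors are the usual ones. We use the coherence theorems for these categories \cite{ML,JS,MP} in the following form. In the braided case $\cO(S)$ is a groupoid whose morphisms are braids. In the other cases it is a thin groupoid. It is connected in the symmetric case. Otherwise its components are the total orders on $S$, or the cyclic orders when the inputs are ordinary and the output has shadow sort.
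\end{example}

Fix a doctrine and a signature $\cJ$ on a graph $Q$, whose edges we call {\bf functor symbols}. Fix infinitely many variables of each sort at each vertex. A {\bf model} is a 2-functor $\cJ\to\Alg$ with an object for each variable. Let $\cF$ be the initial model with respect to strict maps. Its objects are the words and its morphisms are the formal morphisms. Since $\cF$ is itself a system, two formal morphisms agree in every system exactly when they are equal in $\cF$.

Let $\cM$ be the initial model of $Q$ alone, with no 2-cells and any set of variables. We call its morphisms {\bf pure}. Every word is uniquely of the form $\omega(U_s)_{s\in S}$, where each {\bf atom} $U_s$ is a variable or is $F(A_s)$ for a functor symbol $F$. For a variable we put $A_s=U_s$. The next lemma is a form of the lax morphism classifier \cite{BKP,BB,LS}.

\begin{lem}\label{lem:pure}
A pure morphism $\omega(U_s)_{s\in S}\to\omega'(U'_t)_{t\in S'}$ is an equivalence class of the following data:
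\begin{enumerate}
\item a function $\alpha\colon S\to S'$, where the fiber over a variable is one occurrence of that variable, and the fiber over $F(A'_t)$ consists of atoms $F(A_s)$;
\item operations $\beta_t$ with inputs $\alpha^{-1}(t)$, and a morphism $b\colon\omega\to\omega'(\beta_t)_t$ in $\cO(S)$;
\item pure morphisms $\mu_t\colon\beta_t(A_s)_{s\in\alpha^{-1}(t)}\to A'_t$.
\end{enumerate}
At variables, $\beta_t$ and $\mu_t$ are identities. The equivalence relation is generated by
\begin{equation}\label{eq:slide}
(\beta_t,\ b,\ \mu_t\circ d_t)\sim(\beta'_t,\ \omega'(d_t)\circ b,\ \mu_t)
\end{equation}
for morphisms of operations $d_t\colon\beta_t\to\beta'_t$ that are identities at variables.
\end{lem}

\begin{proof}
Let $\cC_j$ have the words at the vertex $j$ as objects and these classes as morphisms. The composite of $(\alpha,\beta_t,b,\mu_t)$ with $(\alpha',\beta'_r,b',\mu'_r)$ is
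\[\bigl(\alpha'\alpha,\ \beta'_r(\beta_t),\ b'(\beta_t)\circ b,\ \mu'_r\circ\beta'_r(\mu_t)\bigr).\]
Disjoint union of data makes $\cC_j$ an algebra. Each symbol $F\colon i\to j$ gives a lax functor $\cM_i\to\cC_j$, where $m_\omega$ has $\beta=\omega$ and has $b$ and $\mu$ identities. Its naturality in $\omega$ is \eqref{eq:slide}.

Sending the data to the composite of $b$, the maps $m_{\beta_t}$ and the maps $F(\mu_t)$ defines strict maps $e\colon\cC_j\to\cM_j$. The functors $Fe$ make $\cC$ a model and $e$ a map of models. By initiality $e$ has a section $z$. Each morphism of $\cC$ is the composite just described, and $ze$ fixes each factor. So $e$ is an isomorphism.
\end{proof}

\begin{rmk}\label{rmk:decide}
In a standard doctrine, two sets of data are equivalent exactly when $\alpha=\alpha'$ and there are $d_t$ with $b'b^{-1}=\omega'(d_t)$ and $\mu_t=\mu'_td_t$. The $d_t$ are unique if they exist, and can be found by comparing orders or by deleting strings from a braid. Induction on the target therefore decides equality of pure morphisms.
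\end{rmk}

Erasure, written $|-|$, is evaluation in the model in which every algebra is the free algebra on the variables and every functor and transformation is an identity. By Lemma~\ref{lem:pure}, a morphism of that algebra is a bijection between occurrences of variables together with a morphism of operations.

\begin{lem}\label{lem:erasure}
In a standard doctrine, suppose $U$ is constant-free and no variable or functor symbol is repeated in $U'$. Then pure morphisms $U\to U'$ with the same erasure are equal.
\end{lem}

\begin{proof}
We induct on $U'$. The function $\alpha$ is forced. For two sets of data with the same erasure we have
\[(b'b^{-1})(|A_s|)=\omega'(c_t),\qquad c_t=|\mu'_t|^{-1}|\mu_t|.\]
If an atom of $U$ has shadow sort, then all the operations $\omega,\omega',\beta_t,\beta'_t$ are identities and $b=b'$. Otherwise, keep one variable in each $|A_s|$ and substitute $I$ for the others. The resulting term is isomorphic to that variable. Conjugating by these isomorphisms turns $c_t$ into a morphism $d_t\colon\beta_t\to\beta'_t$ with $b'b^{-1}=\omega'(d_t)$.

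So by \eqref{eq:slide} we may assume that $\beta_t=\beta'_t$ and $b=b'$. Then $\omega'(|\mu_t|)=\omega'(|\mu'_t|)$, which gives $|\mu_t|=|\mu'_t|$ by Example~\ref{ex:standard}. The source of $\mu_t$ is constant-free, so $\mu_t=\mu'_t$ by induction.
\end{proof}

\section{Triangles of trees}\label{sec:triangles}

In this section the doctrine and the signature are arbitrary.

\begin{defn}
A {\bf tree} $T$ is a finite rooted tree with sorted nodes, ordered so that the root $*$ is greatest. Some childless nodes other than the root are marked as {\bf leaves}. Every other node $v$ is {\bf inner} and carries an operation $\omega_v$, whose inputs are its children and whose output has the sort of $v$. We write $v^+$ for the parent of $v$.

A {\bf labeling} of $T$ is a functor $A\colon T\to\Alg$ together with an object at each leaf. We write $A(u,v)$ for the image of $u\le v$. The {\bf value} $\val A=\val A_*$ is defined from the objects at the leaves by
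\[\val A_v=\omega_v\bigl(A(u,v)\val A_u\bigr)_{u^+=v}.\]
A {\bf labeled tree} is a functor $V\colon T\to\cJ$ together with a variable at each leaf. It gives a labeling by way of $\cF$, and its value is a word.
\end{defn}

A labeled tree is {\bf reduced} if the edges out of leaves are labeled by identities and all other edges by functor symbols. Each word is the value of a reduced tree, unique up to isomorphism. Its inner nodes are the root and the occurrences of functor symbols.

The {\bf generic labeling} $\bG_T$ is the initial model of the graph $T$, with one variable at each leaf. It has a unique strict map to any labeling $A$, which we write $\mu\mapsto\mu_A$.

\begin{defn}
A {\bf map of trees} $\pi\colon T\to T'$ is an order-preserving function that preserves the root and restricts to a sort-preserving bijection of leaves. It may send inner nodes to leaves. A {\bf support} for $\pi$ is a pure morphism $\val{\bG_{T'}\pi}\to\val{\bG_{T'}}$. We write $B(\pi)$ for the set of supports.
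\end{defn}

Supports are described by Lemma~\ref{lem:pure}, with every function $\alpha$ forced. So $B(\pi)$ has one element in the symmetric doctrine, at most one in the monoidal doctrine, and finitely many in the shadowed doctrine.

\begin{defn}
Let $A$ and $A'$ be labelings of $T$ that agree at the root and the leaves. A {\bf transformation} $\theta\colon A\Rightarrow A'$ consists of 1-cells $h_v\colon A'(v)\to A(v)$, which are identities at the root and the leaves, and 2-cells
\[\theta_v\colon A(v,v^+)\,h_v\Rightarrow h_{v^+}A'(v,v^+).\]
Pasting along a path gives $\theta(u,v)\colon A(u,v)h_u\Rightarrow h_vA'(u,v)$. A {\bf modification} $\theta\to\theta'$ is a family of 2-cells $\sigma_v\colon h_v\Rightarrow h'_v$, identities at the root and the leaves, that commutes with the $\theta_v$ and $\theta'_v$. The same definitions apply to labeled trees, using cells of $\cJ$.
\end{defn}

Transformations compose by pasting. A transformation induces maps $\val\theta_v\colon\val A_v\to h_v\val{A'}_v$. These are identities at the leaves, and at an inner node they are the composite
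\[\omega_v\bigl(A(u,v)\val A_u\bigr)\to\omega_v\bigl(A(u,v)h_u\val{A'}_u\bigr)\xrightarrow{\theta_u}\omega_v\bigl(h_vA'(u,v)\val{A'}_u\bigr)\xrightarrow{m}h_v\val{A'}_v.\]
At the root we obtain $\val\theta\colon\val A\to\val{A'}$.

\begin{lem}\label{lem:transformations}
The assignment $\theta\mapsto\val\theta$ preserves composition, and takes the same value on transformations joined by a modification. For $\pi\colon T\to T'$, $\mu\in B(\pi)$ and a transformation $\theta\colon A\Rightarrow A'$ on $T'$,
\begin{equation}\label{eq:natural}
\val\theta\circ\mu_A=\mu_{A'}\circ\val{\theta\pi}.
\end{equation}
\end{lem}

\begin{proof}
Induction from the leaves gives $\val{\theta'\theta}_v=h_v(\val{\theta'}_v)\circ\val\theta_v$, by naturality. For a modification it gives $\val{\theta'}_v=\sigma_v\circ\val\theta_v$, because $\sigma_v$ is monoidal.

Since $h_v$ is lax, the comma category of arrows $a\to h_va'$ is an algebra with strict projections to $A(v)$ and $A'(v)$. Since $\theta_v$ is monoidal, the two edge labels induce a lax functor between these algebras. With identity arrows at the leaves this is a labeling $K$ of $T'$, and $\val K=\val\theta$ and $\val{K\pi}=\val{\theta\pi}$. The morphism $\mu_K$ is the square \eqref{eq:natural}.
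\end{proof}

If $\pi\le\pi'$ pointwise, there is a transformation $\kappa\colon A\pi'\Rightarrow A\pi$ with $h_v=A(\pi v,\pi'v)$ and identity 2-cells. Taking $A$ generic gives a function $B(\pi)\to B(\pi')$, $\mu\mapsto\mu\val\kappa$, and this is functorial.

\begin{defn}\label{def:triangle}
Let $V\colon T\to\cJ$ and $W\colon T'\to\cJ$ be labeled trees whose roots have the same label and sort. A {\bf triangle} $(\pi,\theta,\mu)\colon V\to W$ consists of a map of trees $\pi\colon T\to T'$ that matches the variables, a transformation $\theta\colon V\Rightarrow W\pi$ in $\cJ$, and a support $\mu\in B(\pi)$. Let $\cN(V,W)$ be the set of triangles modulo the relations
\begin{itemize}
\item[\bf R1] $(\pi,\theta,\mu)\sim(\pi,\theta',\mu)$ if there is a modification $\theta\to\theta'$;
\item[\bf R2] $(\pi,\kappa\theta',\mu)\sim(\pi',\theta',\mu\val\kappa)$ if $\pi\le\pi'$ and $\theta'\colon V\Rightarrow W\pi'$.
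\end{itemize}
By Lemma~\ref{lem:transformations}, the formal morphism $\ev(\pi,\theta,\mu)=\mu_W\circ\val\theta$ depends only on the class of the triangle.
\end{defn}

\begin{example}
The map $m\colon Fx\otimes Fy\to F(x\otimes y)$ is the value of a triangle of reduced trees that merges the two occurrences of $F$, with $\theta=1$ and a support built from $m$. Given $\phi\colon FG\Rightarrow K$, the map $\phi\circ F(m)\colon F(Gx\otimes Gy)\to K(x\otimes y)$ is the value of a triangle with $h=G$ at the occurrence of $F$, and $\phi$ on the edge above it.
\end{example}

The two relations can be combined. Let $\cE(V,W)$ be the category of pairs $(\pi,\theta)$, where a morphism to $(\pi',\theta')$ requires $\pi\le\pi'$ and is a modification $\theta\to\kappa\theta'$. Thus it consists of 2-cells $\sigma_v\colon h_v\Rightarrow h'_vW(\pi v,\pi'v)$, identities at the root and the leaves, with
\begin{equation}\label{eq:E}
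\sigma_{v^+}W(\pi v,\pi v^+)\circ\theta_v=\theta'_vW(\pi v,\pi'v)\circ V(v,v^+)\sigma_v.
\end{equation}
Then
\begin{equation}\label{eq:colim}
\cN(V,W)=\operatorname*{colim}_{(\pi,\theta)\in\cE(V,W)}B(\pi).
\end{equation}

\begin{lem}
Labeled trees form a category $\cN$, and $\ev$ is a functor. The composite of $(\pi,\theta,\mu)\colon V\to W$ and $(\rho,\eta,\nu)\colon W\to X$ is
\[\bigl(\rho\pi,\ (\eta\pi)\theta,\ \nu\circ\mu_{\bG\rho}\bigr).\]
\end{lem}

\begin{proof}
The formula is associative and unital, and $\ev$ preserves it by Lemma~\ref{lem:transformations}. It respects {\bf R1} in both variables because modifications can be whiskered. It respects {\bf R2} in the second triangle because $\val\kappa\mu_{\bG\rho'}=\mu_{\bG\rho}\val{\kappa\pi}$ for $\rho\le\rho'$, by \eqref{eq:natural}. For {\bf R2} in the first triangle, let $\pi\le\pi'$. The cells $\eta(\pi v,\pi'v)$ form a modification from $(\eta\pi)\kappa$ to $\kappa(\eta\pi')$. Applying {\bf R1} to it, and then {\bf R2} to $\rho\pi\le\rho\pi'$, identifies the two composites.
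\end{proof}

Triangles can also be {\bf grafted}. Take a triangle $\tau\colon C\to C'$ and, for each leaf $x$ of $C$, a triangle $\xi_x\colon V_x\to W_x$ between trees whose roots have the label and sort of $x$. Identifying leaves with roots gives labeled trees $C(V_x)$ and $C'(W_x)$. The maps of trees and the transformations glue, since they are trivial at the identified nodes. The supports glue by substitution: apply the support of $\xi_x$ in the place of $x$, and then the support of $\tau$. Pure morphisms are natural in their variables, so grafting respects {\bf R1} and {\bf R2} and is a functor of $\tau$ and the $\xi_x$ jointly. It is associative, and $\ev$ takes it to substitution.

\begin{lem}\label{lem:reduced}
Every labeled tree is isomorphic in $\cN$ to a reduced tree, by an isomorphism whose value is an identity.
\end{lem}

\begin{proof}
A tree can be reduced by two kinds of move. Each compares a tree $T$ to a tree $T^+$ with one more node $n$. Let $i\colon T\to T^+$ be the inclusion.

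A {\bf subdivision} replaces an edge $v\to v^+$ labeled $ff'$ by edges $v\to n\to v^+$ labeled $f'$ and $f$, with $\omega_n=\id$. Let $p\colon T^+\to T$ send $n$ to $v$. Then $pi=1$ and $ip\le1$. The triangles $(i,1,1)$ and $(p,\kappa,1)$ are inverse by {\bf R2}, since the generic $\val\kappa$ is an identity.

A {\bf contraction} applies when $n$ is inner and $n\to n^+$ is labeled by an identity. It merges $n$ with $n^+$ and substitutes $\omega_n$ into $\omega_{n^+}$. Let $p$ send $n$ to $n^+$. Then $pi=1$ and $1\le ip$. The triangles $(p,1,1)$ and $(i,1,\val\kappa)$ are inverse by {\bf R2}, since $\kappa$ is an identity for any labeling that sends the edge to an identity.
\end{proof}

\begin{rmk}\label{rmk:plan}
We will show that $\ev$ is fully faithful in three steps:
\begin{enumerate}
\item compute \eqref{eq:colim} when $\cJ$ is tame;
\item deduce the claim when $\cJ$ has only identity 2-cells;
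\item use that case to make $\cN$ a model for arbitrary $\cJ$, and invert $\ev$ by initiality.
\end{enumerate}
\end{rmk}

\section{Tame signatures}\label{sec:tame}

For a functor symbol $F\colon a\to b$ and a 1-cell $g\colon c\to b$, let $(F\downarrow g)$ be the category of pairs $(h\colon c\to a,\ \gamma\colon Fh\Rightarrow g)$. A morphism is a 2-cell $\sigma\colon h\Rightarrow h'$ with $\gamma=\gamma'\circ F\sigma$.

\begin{defn}\label{def:tame}
Call an object of $(F\downarrow g)$ {\bf generic} if it is terminal in its component. The signature $\cJ$ is {\bf tame} if every component of every $(F\downarrow g)$ has a generic object, and every whiskering functor $(F\downarrow g)\to(F\downarrow gk)$ preserves generic objects and is injective on components.
\end{defn}

\begin{example}\label{ex:monad}
In the signature for a monad $E$, a 2-cell $E^p\Rightarrow E^q$ is an order-preserving map $\underline p\to\underline q$. We number factors from the outside in. The component of $\gamma\colon EE^p\Rightarrow E^q$ is determined by $\gamma(1)$, and its generic object is given by the final segment of $\underline q$ that starts at $\gamma(1)$.

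For a comonad, $\gamma$ is a map $\underline q\to\underline{1+p}$. Its component is determined by $\gamma^{-1}(1)$, and the generic object is bijective away from this fiber. In both cases whiskering adds points at the far end, so the signature is tame.
\end{example}

\begin{example}\label{ex:adj}
Consider the signature for an adjunction $L\dashv R$, with $L\colon a\to b$. The counit $LRg\Rightarrow g$ is terminal in $(L\downarrow g)$ and is preserved by whiskering. By \cite{SS}, the hom-categories are categories of finite ordinals and order-preserving maps. The maps must preserve a least element when the target 0-cell is $b$, and a greatest element when the source 0-cell is $b$. Composing with $R$ on the left forgets the first condition. So the components of $(R\downarrow g)$ are determined by the image of the least element, and the generic objects are the inclusions of final segments. Whiskering on the right adds a greatest element or forgets the second condition. Hence this signature is tame.
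\end{example}

\begin{prop}\label{prop:free}
A signature freely generated by 2-cells between arbitrary paths is tame.
\end{prop}

\begin{proof}
A {\bf layer} is a whiskered generator $p\phi q$, and its {\bf offset} is the length of $p$. A 2-cell is a composable sequence of layers, modulo the equivalence relation generated by the {\bf exchanges}
\[(p\,\phi\,q\,f'\,r),\ (p\,g\,q\,\psi\,r)\quad\rightsquigarrow\quad(p\,f\,q\,\psi\,r),\ (p\,\phi\,q\,g'\,r)\]
for generators $\phi\colon f\Rightarrow g$ and $\psi\colon f'\Rightarrow g'$. Exchanges need not terminate \cite{DV}, but we claim that they are always confluent.

Let $\tau_i$ be the partially defined exchange of the $i$th and $(i+1)$st layers. If $\tau_i$ and $\tau_j$ both apply, then so do both sides of the braid relation between them, with the same result. This is clear for $|i-j|>1$. For $|i-j|=1$ the three generators act on disjoint blocks, from left to right, and both sides reverse their order.

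By Garside \cite{Ga}, the positive braid monoid is cancellative and has common right multiples. Moreover, an element that is left divisible by $\tau_i$ and $\tau_j$ is left divisible by the two sides of their braid relation. Given two strings of exchanges that apply to a sequence $D$, choose a common right multiple $z$. Rewrite pairs $(D',y)$, with $y$ a left divisor of $z$, by
\[(D',y)\rightsquigarrow(D'\tau_i,\,y\tau_i)\]
whenever $\tau_i$ applies and $y\tau_i$ still divides $z$. This system terminates and is locally confluent, so it is confluent by Newman's lemma. Starting it at $(D,1)$ proves the claim. In particular, any two representatives of a 2-cell have a common reduct.

Call $\gamma_0\colon Fh_0\Rightarrow g$ {\bf irreducible} if none of its representatives begins with a layer of positive offset. Stripping off such layers writes any $\gamma\colon Fh\Rightarrow g$ as $\gamma_0\circ F\sigma$ with $\gamma_0$ irreducible. Consider a representative of $F\sigma$ followed by a representative of $\gamma_0$. No exchange applies at the junction, where a layer of positive offset is followed by one of offset zero. Any other exchange gives another sequence of the same form, for the same $\sigma$ and $\gamma_0$. In such a sequence, $F\sigma$ is the longest initial segment of positive offset. Passing to a common reduct therefore shows that $\sigma$ and $\gamma_0$ are determined by $\gamma$. Thus each component of $(F\downarrow g)$ contains exactly one irreducible object, and it is terminal there.

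Finally, exchanges and their inverses preserve the property that every layer leaves a final subword $k$ untouched. So the representatives of $\gamma k$ are exactly the whiskered representatives of $\gamma$. Hence whiskering is injective and preserves irreducibility.
\end{proof}

Now let $\cJ$ be tame and fix a labeled tree $W$. Take a functor symbol $F$, a node $w$, and a 1-cell $k$ from $W(w)$ to the target of $F$. Let $\cD(F,w,k)$ be the category of triples $(u,h,\gamma)$ with $u\le w$ and $\gamma\colon Fh\Rightarrow kW(u,w)$. A morphism to $(u',h',\gamma')$ requires $u\le u'$ and is a morphism $\gamma\to\gamma'W(u,u')$ in $(F\downarrow kW(u,w))$.

\begin{lem}\label{lem:terminal}
Every component of $\cD(F,w,k)$ has a terminal object.
\end{lem}

\begin{proof}
Given $(u,h,\gamma)$, let $u_0$ be the greatest node between $u$ and $w$ such that the component of $\gamma$ meets the image of $(F\downarrow kW(u_0,w))$ under whiskering. Whiskering is injective on components, so it is met by just one component, and $u_0$ and that component are unchanged along morphisms of $\cD(F,w,k)$. Let $(h_0,\gamma_0)$ be generic in that component. Its whiskerings are generic, so $(u,h,\gamma)$ has exactly one morphism to $(u_0,h_0,\gamma_0)$.
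\end{proof}

Choose these terminal objects once and for all. For $V$ reduced, call $(\pi,\theta)\in\cE(V,W)$ {\bf normal} if at each inner node $v\ne*$ the triple $(\pi v,h_v,\theta_v)$ is a chosen terminal object of $\cD(V(v,v^+),\pi v^+,h_{v^+})$.

\begin{thm}[Remark~\ref{rmk:plan}(1)]\label{thm:normal}
If $\cJ$ is tame and $V$ is reduced, each class in $\cN(V,W)$ contains exactly one {\bf normal triangle}, meaning one in which $(\pi,\theta)$ is normal. That is,
\[\cN(V,W)\cong\coprod_{(\pi,\theta)\text{ normal}}B(\pi).\]
\end{thm}

\begin{proof}
We show that each $(\pi,\theta)$ has exactly one morphism $\sigma$ to a normal pair $(\pi',\theta')$, working down from the root. Suppose $\pi'v^+$, $h'_{v^+}$ and $\sigma_{v^+}$ have been determined. If $v$ is inner, \eqref{eq:E} says that $\sigma_v$ is a morphism
\[\bigl(\pi v,\ h_v,\ \sigma_{v^+}W(\pi v,\pi v^+)\circ\theta_v\bigr)\to(\pi'v,\ h'_v,\ \theta'_v)\]
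in $\cD(V(v,v^+),\pi'v^+,h'_{v^+})$. By Lemma~\ref{lem:terminal} there is exactly one such morphism to a chosen terminal object. If $v$ is a leaf, then $\pi'v=\pi v$, both $h'_v$ and $\sigma_v$ are identities, and \eqref{eq:E} defines $\theta'_v$.

So each component of $\cE(V,W)$ contains exactly one normal pair, which is terminal there. Now apply \eqref{eq:colim}.
\end{proof}

\section{Coherence for systems}\label{sec:coherence}

\subsection{The classification}
The following is the precise form of Theorem~\ref{main:classification}.

\begin{thm}[Classification of formal morphisms]\label{thm:classification}
For any doctrine, any signature, and any labeled trees $V$ and $W$, the map $\ev\colon\cN(V,W)\to\cF(\val V,\val W)$ is a bijection.
\end{thm}

\begin{lem}[Remark~\ref{rmk:plan}(2)]\label{lem:nocells}
Theorem~\ref{thm:classification} holds when $\cJ$ has only identity 2-cells.
\end{lem}

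\begin{proof}
By Lemma~\ref{lem:reduced} we may assume that both trees are reduced, and by Proposition~\ref{prop:free} we may apply Theorem~\ref{thm:normal}. If $h_{v^+}=1$ and $V(v,v^+)=F$, then normality says that $\pi v$ is a child of $\pi v^+$ along an edge labeled $F$, and that $h_v=1$. So the normal pairs are the $(\pi,1)$ in which $\pi$ carries each edge to an edge with the same label.

Apply Lemma~\ref{lem:pure} repeatedly to a pure morphism $\val V\to\val W$. The functions $\alpha$ at successive depths assemble to just such a map $\pi$. The remaining data and relations are those that the same lemma gives for $B(\pi)$, with one difference. In $B(\pi)$ each leaf has its own functor symbol, which contributes a unary operation $\beta_t$ and a morphism $\mu_t\colon\beta_t\to\id$. By \eqref{eq:slide} these can be made identities in a unique way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
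Lemma~\ref{lem:nocells}, applied to $Q$, lifts each pure morphism $\xi\colon\val V\to\val W$ to a class $\ell(\xi)\in\cN(V,W)$. The lifts preserve composition and take substitution to grafting, because they are unique over $Q$. Every triangle whose transformation has identity 2-cells represents such a lift. In particular, the maps $\ell(1)$ make the labeled trees with a given value into a clique in the sense of \cite{MP}. We identify trees along these canonical isomorphisms, so that the objects of $\cN$ are words.

\emph{We make $\cN$ a model.} By grafting, each word $C$ in distinct variables gives a functor $C(-)$ on $\cN$, and each morphism $C\to C'$ in $\cN$ gives a natural transformation. These are compatible with composition and substitution. A bare variable gives the identity functor, since contracting the added root edge commutes with every triangle. We interpret the operations and functor symbols by these functors, and the pure structure maps by their lifts. All axioms that do not mention 2-cells of $\cJ$ then hold, because they hold in $\cM$.

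Write $[\theta]$ for $(1,\theta,1)$. A 2-cell $\phi\colon f\Rightarrow g$ of $\cJ$ is a transformation on the tree with one edge and identity operation, and we interpret it by $[\phi]$. This preserves identities and vertical composition. The formula for composition gives
\begin{equation}\label{eq:interchange}
[\eta]\circ(\pi,1,\mu)=(\pi,1,\mu)\circ[\eta\pi].
\end{equation}
Taking $\pi$ to be the subdivision of one edge into two shows that horizontal composition is preserved.

To see that $[\phi]$ is monoidal, draw $\omega(fx_s)$ by grafting edges labeled $f$ onto the leaves of a corolla for $\omega$. Draw $f\omega(x_s)$ by grafting that corolla onto one edge labeled $f$. Let $\pi$ send all inner nodes of the first tree to the root of the second, and let $\mu$ be $m_\omega$ for the generic functor on the top edge. Then $(\pi,1,\mu)$ is the lift of $m_\omega$ for $f$, and likewise for $g$. If $\eta$ is $\phi$ on the top edge, then $\eta\pi$ is $\phi$ on each edge out of a leaf. So \eqref{eq:interchange} is the required square.

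Thus $\cN$ is a model and $\ev$ is a strict map of models. Initiality gives $\Phi\colon\cF\to\cN$ with $\ev\circ\Phi=1$. It is the identity on words and agrees with $\ell$ on pure morphisms.

\emph{The functor $\Phi$ is full.} We have $(\pi,\theta,\mu)=(\pi,1,\mu)\circ[\theta]$, and the first factor is a lift. We factor $\theta\colon V\Rightarrow V'$ by treating the inner nodes from the bottom up. When we reach $v$, the edge from each child $u$ is labeled $V(u,v)h_u$. Apply the 2-cells $\theta_u$ one at a time, so that these edges are labeled $h_vV'(u,v)$. Then, if $v\ne*$, move $h_v$ to the edge above $v$, using the transformation with component $h_v$ at $v$ and identities elsewhere.

Steps of the second kind are lifts. A step of the first kind applies one 2-cell $\phi$ on one edge. By \eqref{eq:interchange} we may subdivide, which exhibits it as a component of $[\phi]$ placed inside a functor $C(-)$. So every factor is in the image of $\Phi$, and $\Phi$ is inverse to $\ev$.
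\end{proof}

\subsection{Diagrams that are expected to commute}
The strand of a triangle at a leaf $x$ is $\theta(x,*)$. It is unchanged by {\bf R1} and {\bf R2} and is compatible with composition. It is an identity for a pure morphism. For a component of $\phi$ it is a whiskering of $\phi$ if that component encloses $x$, and an identity otherwise. So it is the strand described in the introduction, and Theorem~\ref{thm:classification} shows that it is well defined on $\cF$.

\begin{proof}[Proof of Theorem~\ref{main:coherence} for the standard doctrines]
Part (2) follows from Theorems~\ref{thm:normal} and~\ref{thm:classification}.

For (1), let $V$ be reduced and constant-free. We show that a normal triangle is determined by its erasure and strands. The erasure gives $\pi$ on the leaves. Working down from the root, suppose we know $\pi v^+$, $h_{v^+}$, and $\theta(x,v^+)$ for every leaf $x\le v^+$. If $v$ is a leaf, this includes $\theta_v$. If $v$ is inner, there is a leaf $x\le v$. For each such leaf, $\theta(x,v)$ is a morphism
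\[\bigl(\pi x,\ V(x,v),\ \theta(x,v^+)\bigr)\to(\pi v,\ h_v,\ \theta_v)\]
in $\cD(V(v,v^+),\pi v^+,h_{v^+})$. Its source is known and its target is a chosen terminal object, so both the target and the morphism are determined. This recovers $(\pi,\theta)$. The word $\val{\bG\pi}$ is constant-free, so the support is determined by its erasure, by Lemma~\ref{lem:erasure}.

For decidability, the proofs above give an explicit triangle for each structure map, and triangles compose by a formula. In a finitely generated free signature, a 2-cell has finitely many representatives. So we can compare 2-cells and compute the factorizations in Proposition~\ref{prop:free} and the nodes $u_0$ in Lemma~\ref{lem:terminal}. In Examples~\ref{ex:monad} and~\ref{ex:adj} these are computations with finite ordinals. We can therefore compute normal triangles, and Remark~\ref{rmk:decide} compares their supports.
\end{proof}

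\subsection{Bicategories and shadowed bicategories}\label{sec:bicat}
A system of bicategories is a 2-functor from $\cJ$ to bicategories, lax functors and icons \cite{La}. The functors may act in any way on 0-cells. In a shadowed system they are lax shadow functors \cite{MP}, and each icon comes with a transformation on the shadow categories that commutes with the shadow commutation maps.

Assign 1-cells, or objects of the shadow categories, to the variables. A {\bf typing} of a word assigns a 0-cell to each occurrence of $I$ so that all composites and shadows in the word are defined. A typing of the target of a structure map determines a typing of its source and a morphism in the system. Every well-formed composite of structure maps arises in this way.

\begin{prop}\label{prop:bicat}
If two composites of structure maps $V\to W$ are equal in $\cF$ for the monoidal or shadowed doctrine, then for each typing of $W$ they determine the same typing of $V$ and the same morphism.
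\end{prop}

\begin{proof}
For a bicategory $\cB$, let $\cB^\Pi$ be the category of families $(X_i)$ of arbitrary 1-cells. A morphism $(X_i)\to(Y_j)$ is a function $j\mapsto u(j)$ on indices together with 2-cells $X_{u(j)}\to Y_j$. The tensor product of two families is the family of composites of all composable pairs, and the unit is the family of all unit 1-cells. This is a monoidal category. If $\cB$ has a shadow, we use families in the shadow category, and send $(X_i)$ to the family of shadows of those $X_i$ that are endomorphisms.

Lax functors and icons act termwise. A composable pair stays composable under $F$, an endomorphism stays an endomorphism, and a 0-cell $a$ goes to $Fa$. These three functions on indices, with the given constraints, make $F^\Pi$ lax. Each axiom is checked one index at a time, where it is the corresponding axiom for $\cB$, $F$ or the icon. So we obtain a system of monoidal, or shadowed monoidal, categories.

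Interpret the variables as one-element families. The value of a word is then indexed by its typings. The value of a structure map records the induced typings and morphisms, so the same is true of a composite.
\end{proof}

Conversely, monoidal categories are one-object bicategories, so formal morphisms that differ in $\cF$ differ in a system of bicategories. Theorems~\ref{main:coherence} and~\ref{main:classification} are now proved in all five settings.

\subsection{Normal and strong functors}
When a constraint is invertible we allow its inverse in formal morphisms, with trivial erasure and strands.

\begin{cor}\label{cor:normal}
Let $\cJ$ be tame. In any of the five settings, parallel formal morphisms out of $V$ with the same erasure and strands agree in either of the following cases.
\begin{enumerate}
\item The only inverses used are those of unit maps of normal functors, and every functor symbol of $V$ that encloses no variable is normal and is applied at the ordinary sort.
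\item All the functors are strong.
\end{enumerate}
\end{cor}

\begin{proof}
Associate a constant-free word $\bar W$ to each word $W$. In case (1), delete the functor symbols that enclose no variable. In case (2), push all the functor symbols onto the variables. The maps $m_\omega$ give a pure morphism $\nu_W\colon\bar W\to W$ with trivial erasure, and $\nu_V$ is invertible in the system.

Each structure map $g\colon W\to W'$, placed in any context, has a counterpart $\bar g\colon\bar W\to\bar W'$ with the same erasure and strands. In case (2), apply the strands to the variables and then apply the erasure. In case (1), use the erasure of $g$ if it acts on a subword without variables. Otherwise use the same structure map, preceded in the case of $m_\omega$ by maps $m_\beta\colon\beta\to F\beta$ in the slots without variables.

Theorem~\ref{main:coherence}(1) gives $g\nu_W=\nu_{W'}\bar g$. If $g$ is one of the maps being inverted, we can take $\bar g=1$. By induction, every composite $\xi\colon V\to W$ satisfies $\xi\nu_V=\nu_W\bar\xi$, where $\bar\xi$ uses none of the new inverses and has the same erasure and strands as $\xi$. Apply Theorem~\ref{main:coherence}(1) to $\bar\xi$.
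\end{proof}

\subsection{Signatures that are not tame}

\begin{proof}[Proof of Theorem~\ref{main:failure}]
Let $\Gamma_0\to\Gamma$ be a homomorphism of groups with image $H$. Define a signature with functor symbols $K,K_1,K_2\colon0\to1$ and $F\colon1\to2$. Its nonidentity 2-cells are the automorphisms $\Gamma_0$ of $K$, the automorphisms $\Gamma$ of $FK$, a unique 2-cell $e_i\colon K_i\Rightarrow K$ for $i=1,2$, and a unique 2-cell $FK_i\Rightarrow FK$ for $i=1,2$. Whiskering with $F$ acts by the given homomorphism. Put
\[\xi=F\bigl(m\circ(e_1\otimes e_2)\bigr)\colon F(K_1x\otimes K_2y)\to FK(x\otimes y).\]
The morphisms $\gamma\circ\xi$, for $\gamma\in\Gamma$, all have the same erasure and strands. We claim that
\begin{equation}\label{eq:membership}
\gamma\circ\xi=\xi\quad\text{if and only if}\quad\gamma\in H.
\end{equation}

If $\gamma=Fa$, the equation holds because $a$ is monoidal and $ae_i=e_i$.

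For the converse, use reduced trees. Let $v$ be the occurrence of $F$ in the source, and let $w_1$ and $w_0$ be the occurrences of $F$ and $K$ in the target. In any triangle, $\pi v$ lies above both leaves. It is not the root, as there is no 1-cell $2\to1$. If $\pi v=w_1$, then $h_v$ and $\theta_v$ are identities, and we assign the triangle the coset $H$. If $\pi v=w_0$, then $h_v$ receives 2-cells from both $K_1$ and $K_2$. So $h_v=K$ and $\theta_v\in\Gamma$, and we assign the coset $\theta_vH$.

By \eqref{eq:E}, this coset is constant on the components of $\cE(V,W)$. By Theorem~\ref{thm:classification} it is an invariant of formal morphisms. Finally, $\gamma\circ\xi$ is the value of the triangle that sends every inner node other than the root to $w_0$, with $\theta_v=\gamma$, with $e_1$ and $e_2$ on the edges below $v$, and with identity support. Its coset is $\gamma H$, which proves \eqref{eq:membership}.

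Taking $\Gamma_0$ trivial and $\Gamma$ of order two gives the finite counterexample. For the second statement, let $\Gamma$ be the product of two free groups of rank two. Mihailova \cite{Mi} proved that $\Gamma$ has a finitely generated subgroup $H$ for which membership is undecidable. Let $\Gamma_0$ be a finitely generated free group mapping onto $H$. The signature is then finitely presented, and equality of its 2-cells reduces to the word problems in $\Gamma_0$ and $\Gamma$, which are decidable. By \eqref{eq:membership}, equality of the formal morphisms $\gamma\circ\xi$ and $\xi$ is undecidable.
\end{proof}

\end{document}
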